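\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\ind}{\mathsf{ind}}

\begin{document}
\title{Near-Popular Matchings in Complete Graphs:\\ A Logarithmic Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We are given $n$ agents, each of whom strictly ranks all the others. The unpopularity factor of a matching is the largest ratio of votes by which it loses to another matching; popular matchings are those with factor~1. Cseh and Kavitha proved that for even $n$, deciding whether a popular matching exists is $\NP$-complete. We show that it is $\NP$-hard even to distinguish instances with a matching of factor at most $1+\varepsilon$ from instances where every matching has factor at least $(2-\varepsilon)\log_3 n$. Factor $O(\log n)$ is always achievable in polynomial time, so this is optimal up to a constant. The previous bound on inapproximability was $4/3-\varepsilon$. For odd $n$ the same gap holds with $3/2$ in place of $1+\varepsilon$, and $3/2$ is best possible. We also show that it is $\NP$-hard to find a matching of factor less than~2 when a popular matching is promised to exist.
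\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be the complete graph on $n$ vertices, and let every vertex order the other $n-1$ vertices strictly. A vertex compares two matchings by comparing its partners in them, and it regards being unmatched as the worst outcome. Write $\phi(N,M)$ for the number of vertices that prefer $N$ to $M$. A matching $M$ is {\em popular} if $\phi(N,M)\le\phi(M,N)$ for all matchings $N$.

Three vertices with cyclic preferences already have no popular matching, since every single edge loses to another edge by two votes to one. It is therefore natural to look for a matching that never loses by much.

\begin{definition}
The {\em unpopularity factor} $u(M)$ of a matching $M$ is the least $k\ge1$ such that $\phi(N,M)\le k\cdot\phi(M,N)$ for all matchings $N$. If there is no such $k$ then $u(M)=\infty$. We write $u(G)=\min_M u(M)$.
\end{definition}

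Thus $G$ has a popular matching exactly when $u(G)=1$. Cseh and Kavitha~\cite{CK21} showed that deciding whether $u(G)=1$ is $\NP$-complete for even $n$, and that it takes polynomial time for odd $n$. This leaves open how close to popular an efficiently computed matching can be. Huang and Kavitha~\cite{HK13} gave an algorithm that always finds a matching with $u(M)=O(\log n)$. Our main result is that nothing asymptotically better is possible, even if an almost popular matching exists.

\begin{theorem}
\label{thm:main}
Fix $\varepsilon>0$, and let the input $G$ be a complete graph on $n$ vertices.
\begin{enumerate}
\item[(i)] For even $n$, it is $\NP$-hard to distinguish $u(G)\le1+\varepsilon$ from $u(G)\ge(2-\varepsilon)\log_3 n$.
\item[(ii)] For odd $n$, it is $\NP$-hard to distinguish $u(G)\le 3/2$ from $u(G)\ge(2-\varepsilon)\log_3 n$.
\end{enumerate}
\end{theorem}

So unless $\mathsf{P}=\NP$, the best approximation ratio for $u(G)$ is $\Theta(\log n)$. Our second result keeps exact popularity on the positive side, and so it contains the theorem of~\cite{CK21}.

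\begin{theorem}
\label{thm:two}
For complete graphs $G$ on an even number of vertices, it is $\NP$-hard to distinguish $u(G)=1$ from $u(G)\ge2$.
\end{theorem}

Together these theorems extend the parity dichotomy of~\cite{CK21} from the threshold $k=1$ to every threshold.

\begin{corollary}
\label{cor:all}
Fix a rational $k\ge1$, and consider deciding whether a complete graph $G$ on $n$ vertices has $u(G)\le k$. For even $n$ this is $\NP$-complete. For odd $n$ it is in $\mathsf{P}$ if $k<3/2$, and it is $\NP$-complete if $k\ge3/2$.
\end{corollary}

The strongest statement one might hope for is Theorem~\ref{thm:main}(i) with $u(G)=1$ on the positive side. We do not settle this. We can lower $1+\varepsilon$ to $1+n^{\gamma-1}$ for any $\gamma>0$ and keep a logarithmic gap (Section~\ref{sec:converse}); note that factor $1+2/n$ already implies popularity. On the other hand, unless $\mathsf{P}=\NP$, the statement is false for {\em truly popular} matchings~\cite{Kav19}, i.e., those that do not lose to any fractional matching.

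\begin{theorem}
\label{thm:three}
Given a graph with strict preferences that has a truly popular matching, we can find a matching $L$ with $u(L)\le3$ in polynomial time.
\end{theorem}

The popular matchings built in the reduction of~\cite{CK21} are truly popular, as their dual certificate shows. So no reduction that shares this feature can give a gap larger than~3, unless $\mathsf{P}=\NP$. For general popular matchings, the right gap between 2 and $O(\log n)$ remains open. So does the best constant in front of $\log n$ in Theorem~\ref{thm:main}.

\subsection{Background and related work}

Popularity is due to G\"ardenfors~\cite{Gar75}. A matching is {\em stable} if no two vertices prefer each other to their assignments. Stable matchings are popular~\cite{Gar75,Chu00} and always exist in bipartite graphs~\cite{GS62}. In general graphs their existence can be tested efficiently~\cite{Irv85}.

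Deciding whether a general graph has a popular matching was shown to be $\NP$-complete in \cite{FKPZ19,GMSZ21}, and the case of complete graphs was settled in~\cite{CK21}. The problem has a simply exponential algorithm~\cite{Kav19}. It is tractable for odd $n$ when the minimum degree is $n-O(1)$~\cite{BCKM21}.

McCutchen~\cite{McC08} introduced the unpopularity factor for one-sided preferences. The factor of a given matching in a roommates instance can be computed in polynomial time~\cite{RI}. The closest earlier work to Theorem~\ref{thm:main} is by Huang and Kavitha~\cite{HK13}. Besides the $O(\log n)$ algorithm, they gave instances with $u(G)=\Omega(\log n)$, and they proved that approximating $u(G)$ within $4/3-\varepsilon$ is $\NP$-hard. We know of no later improvement of this bound.

\subsection{Techniques}

For Theorem~\ref{thm:main} we reduce from the independent set problem. Our graph contains a set $T$ with nested cyclic preferences, following the recursive construction behind the $\Omega(\log n)$ bound in~\cite{HK13}. We show that this obstruction persists unless many vertices of $T$ are matched outside $T$. The vertices outside $T$ that take them must essentially form an independent set of the input graph, since otherwise four vertices can all improve by swapping partners.

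For the converse, every large independent set has to give an almost popular matching. We attach a long path to each vertex of the input graph, and let the values of a dual certificate change slowly along it. Such certificates for popularity go back to~\cite{KMN11}; versions for the unpopularity factor appear in~\cite{FK20}.

Theorem~\ref{thm:two} is proved by a separate short reduction from 3-SAT. Theorem~\ref{thm:three} combines Tan's stable half-matchings~\cite{Tan91}, the bidirected graph of~\cite{FKPZ19}, and the splitting of a truly popular matching into two parts from~\cite{Kav19}.

\paragraph{Organization of the paper.} Section~\ref{sec:prelims} collects tools for bounding $u(M)$. Section~\ref{sec:graph} builds the graph for Theorem~\ref{thm:main}, and Sections~\ref{sec:paths} and~\ref{sec:converse} prove the two directions of this reduction. Sections~\ref{sec:two} and~\ref{sec:three} prove Theorems~\ref{thm:two} and~\ref{thm:three}.

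\section{Preliminaries}
\label{sec:prelims}

Fix a matching $M$ in a complete graph, and let $M(x)$ be the partner of $x$. We say that $x$ {\em envies} $y$ if $x$ is unmatched or prefers $y$ to $M(x)$. An edge $xy\notin M$ is labeled $(+,+)$, $(+,-)$, or $(-,-)$ according to whether two, one, or none of its endpoints envy the other. A $(+,+)$ edge is said to {\em block} $M$. Our lower bounds all come from the following observation.

\begin{observation}
\label{obs:lower}
\begin{enumerate}
\item[(1)] If $M$ leaves two vertices unmatched, or there is an alternating cycle whose non-matching edges all block $M$, then $u(M)=\infty$.
\item[(2)] If an alternating path starts and ends with edges of $M$ and its $s$ non-matching edges all block $M$, then $u(M)\ge s$.
\item[(3)] If an alternating cycle of length 4 or 6 has a blocking edge and no $(-,-)$ edge, then $u(M)\ge2$.
\end{enumerate}
\end{observation}

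\begin{proof}
Match the two unmatched vertices, or switch $M$ along the path or cycle. In~(1), some vertices gain and none lose. In~(2), $2s$ vertices gain and two lose. In~(3), at least three of four, or at least four of six, vertices gain. \qed
\end{proof}

For upper bounds we use the following certificate. Given a family $\mathcal T$ of disjoint triples of vertices, let $\tau(e)=2$ if the edge $e$ lies inside a triple, and $\tau(e)=0$ otherwise.

\begin{lemma}
\label{lem:cert}
Let $M$ be a perfect matching and $k\ge1$. Suppose every triple in $\mathcal T$ contains an edge of $M$, and $\alpha\in[-1,1]^V$ satisfies:
\begin{enumerate}
\item[(a)] $\alpha(x)+\alpha(y)+\tau(xy)=0$ for every $xy\in M$;
\item[(b)] $\alpha(x)=\alpha(y)=1$ for every blocking edge $xy$;
\item[(c)] $\alpha(x)+\alpha(y)+\tau(xy)\ge1-k$ for every $(+,-)$ edge $xy$.
\end{enumerate}
Then $u(M)\le k$. If $k\ge3/2$, this remains true after we add one unmatched vertex $z^*$ that nobody envies.
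\end{lemma}

\begin{proof}
Give weight $0$ to the edges of $M$, and weights $2$, $1-k$, $-2k$ to the edges labeled $(+,+)$, $(+,-)$, $(-,-)$, respectively. For any matching $N$, the quantity $\phi(N,M)-k\,\phi(M,N)$ equals the weight of $N$ plus a term $-k$ for each vertex of $V$ that $N$ leaves unmatched.

Every edge $xy$ has weight at most $\alpha(x)+\alpha(y)+\tau(xy)$, and $-k\le\alpha(x)$ for all $x$. Also, $N$ has at most one edge in each triple. So this quantity is at most $\sum_x\alpha(x)+2|\mathcal T|$, which is $0$ by~(a).

Now add $z^*$. Only matchings $N$ that contain an edge $z^*y$ need a new argument. By parity, such an $N$ leaves some $y'\in V$ unmatched. The edge $z^*y$ and the vertex $y'$ together contribute $1-2k\le-2\le\alpha(y)+\alpha(y')$, so the same bound holds. \qed
\end{proof}

\noindent{\bf When $n$ is odd.} For odd $n$, popular matchings in a complete graph are stable; this is credited to Huang in~\cite{CK21}. We need a quantitative form of that fact.

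\begin{observation}
\label{obs:odd}
If $n$ is odd and $u(M)<3/2$, then $M$ is stable.
\end{observation}

\begin{proof}
By Observation~\ref{obs:lower}(1), exactly one vertex $z$ is unmatched. Suppose $xy$ blocks $M$. If $x=z$, then replacing $yM(y)$ by $zy$ wins by two votes to one; the case $y=z$ is symmetric. Otherwise replace $xM(x)$ and $yM(y)$ by $xy$ and $zM(x)$. Then $x,y,z$ gain and at most two vertices lose. \qed
\end{proof}

So for odd $n$ and $1\le k<3/2$, Irving's algorithm~\cite{Irv85} decides whether $u(G)\le k$. The hardness claims of Corollary~\ref{cor:all} follow from Theorems~\ref{thm:main} and~\ref{thm:two}, and membership in $\NP$ follows from~\cite{RI}.

\section{The graph $G$}
\label{sec:graph}

Let $\ind(H)$ denote the size of a largest independent set in a graph $H$. We use Zuckerman's derandomization of H{\aa}stad's theorem.

\begin{theorem}[\cite{Has99,Zuc07}]
\label{thm:ind}
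For every $\delta>0$, given a graph $H$ on $h$ vertices, it is $\NP$-hard to distinguish $\ind(H)\ge h^{1-\delta}$ from $\ind(H)\le h^{\delta}$.
\end{theorem}

We may assume that $\varepsilon\le1/2$ is rational and that $h$ is large. Set $\delta=\varepsilon/5$ and $r=\lceil2/\varepsilon\rceil$. Let $t=3^d$ be the largest power of 3 that is at most $h^{1-\delta}$. The graph $G$ has three parts: a {\em hierarchy} $T$, a {\em wire} for each vertex of $H$, and a set $Z$ of {\em sinks}.

\medskip
\noindent{\bf The hierarchy.} Let $T=\{0,1,2\}^d$. For $0\le j\le d$, a {\em $j$-block} is a set of $3^j$ strings that agree in their first $d-j$ digits. For $j\ge1$, a $j$-block consists of three $(j-1)$-blocks, which we order cyclically by their next digit.

The list of $x\in T$ is built in stages $j=1,\ldots,d$. In stage $j$ we append the other two $(j-1)$-blocks in the $j$-block of $x$, starting with the one that follows the $(j-1)$-block of $x$ in the cyclic order. Each appended block is ordered arbitrarily. All vertices outside $T$ come after stage $d$. In particular, $x$ prefers every vertex in its $j$-block to every vertex outside that block.

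\medskip
\noindent{\bf Wires and sinks.} The wire of $v\in V(H)$ has vertices $v_0,\ldots,v_{2r+1}$. We call $v_0$ a {\em port} and $v_{2r+1}$ an {\em end}. The set $Z$ has $t$ vertices. Their preference lists are as follows. A set stands for its members in any order, and the dots stand for all vertices that are not listed elsewhere.
\[
\begin{array}{rll}
v_0: & v_1>\{w_0: vw\in E(H)\}>T>\cdots & \\
v_i: & v_{i+1}>v_{i-1}>\cdots>T & \qquad(1\le i\le2r)\\
v_{2r+1}: & Z>v_{2r}>\cdots>T & \\
z: & \{\text{all ends}\}>\cdots>T & \qquad(z\in Z)
\end{array}
\]

This graph has $n=2t+(2r+2)h$ vertices, which is even. For part~(ii) of Theorem~\ref{thm:main} we add one more vertex $z^*$. It ranks $T$ at the bottom of its list. It is the last choice of every vertex in $T$, and it falls under the dots in the lists above. In both cases $n=O(h)$.

\section{Long alternating paths in $G$}
\label{sec:paths}

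In this section we show that $u(G)$ is large when $\ind(H)$ is small. Throughout, $M$ is a matching in $G$ with $u(M)<\infty$, and $n$ may have either parity.

A vertex of a block $B$ {\em leaves} $B$ if it is not matched to a vertex of $B$. Blocks have odd size, so an odd number of vertices leave each block. Any two vertices that leave the same block form a blocking edge. This and Observation~\ref{obs:lower}(1) give the following fact.

\begin{observation}
\label{obs:forest}
Consider the multigraph whose nodes are the $j$-blocks, with an edge for each edge of $M$ that joins two different $j$-blocks. It has no cycle, and in particular no parallel edges.
\end{observation}

Our first lemma connects $M$ with the independent sets of $H$.

\begin{lemma}
\label{lem:few}
At most $\ind(H)+2$ vertices leave $T$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of vertices outside $T$ that are matched into $T$. For distinct $y,y'\in Y$, the edge $M(y)M(y')$ blocks $M$. So $yy'$ cannot block $M$, by Observation~\ref{obs:lower}(1).

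Every vertex outside $T$ that is not a port ranks $T$ at the bottom, so $Y$ contains at most one such vertex. The ports of adjacent vertices of $H$ prefer each other to all of $T$, so $Y$ contains at most $\ind(H)$ ports. Finally, at most one vertex is unmatched. \qed
\end{proof}

Next we find a long alternating path inside any block that only one vertex leaves.

\begin{lemma}
\label{lem:chain}
Let $x$ be the only vertex that leaves a $j$-block $B$. Then $B$ contains an alternating path of length $2j$ that starts at $x$ and whose $j$ non-matching edges all block $M$. For $j\ge1$, its last edge is in $M$.
\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=0$ is trivial. Let $B_0,B_1,B_2$ be the $(j-1)$-blocks of $B$ in cyclic order, with $x\in B_0$. Consider the edges of $M$ among these three blocks. They give $B_0$ even degree and $B_1,B_2$ odd degree. By Observation~\ref{obs:forest} there are just two cases.
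\begin{enumerate}
\item[(1)] There is a single edge $yy'$, with $y\in B_2$ and $y'\in B_1$. Since $B_0$ follows $B_2$ in the cyclic order, $y$ prefers $x$ to $y'$. Since $x$ leaves $B$, it envies $y$. So $xy$ blocks $M$.
\item[(2)] There is one edge between $B_0$ and $B_1$ and one between $B_0$ and $B_2$. Call the first edge $yy'$, with $y\in B_0$ and $y'\in B_1$. Then $x$ and $y$ are distinct vertices that leave $B_0$, so $xy$ blocks $M$.
\end{enumerate}
In both cases $x,y\notin B_1$, and $y'$ is the only vertex that leaves $B_1$. Extend the path $x,y,y'$ by the path inside $B_1$ given by induction. \qed
\end{proof}

\begin{lemma}
\label{lem:long}
Let $1\le j\le d$. If fewer than $3^{d-j}$ vertices leave $T$, then $u(M)\ge2j$.
\end{lemma}

\begin{proof}
Take the forest of Observation~\ref{obs:forest}. For each vertex that leaves $T$, attach a new pendant node to the $j$-block of that vertex. Now the degree of each block is the number of vertices that leave it, which is odd.

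There are $3^{d-j}$ blocks, so some tree of this forest has $b$ blocks and $p<b$ pendant nodes. Suppose $b_1$ of its blocks have degree~1. The other $b-b_1$ blocks have degree at least~3. The number of leaves in a tree with at least two nodes exceeds the number of nodes of degree at least 3 by at least two. Hence $b_1+p\ge b-b_1+2$, which gives $b_1\ge2$.

So there are two blocks $B,B'$ of degree 1 in the same tree. The path between them gives an alternating path in $G$ from the vertex leaving $B$ to the vertex leaving $B'$: it follows the edges of $M$ between blocks, and it crosses each intermediate block by a blocking edge.

Extend this path inside $B$ and inside $B'$ using Lemma~\ref{lem:chain}. The result starts and ends with edges of $M$. It has at least $2j$ non-matching edges, and all of them block $M$. Observation~\ref{obs:lower}(2) finishes the proof. \qed
\end{proof}

\begin{theorem}
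\label{thm:sound}
If $\ind(H)\le h^\delta$, then $u(G)\ge(2-\varepsilon)\log_3n$.
\end{theorem}

\begin{proof}
Let $j$ be the largest integer with $3^{d-j}>h^\delta+2$. Since $3^d>h^{1-\delta}/3$, we have $j\ge(1-2\delta)\log_3h-O(1)$. By Lemmas~\ref{lem:few} and~\ref{lem:long},
\[
u(G)\ \ge\ 2j\ \ge\ (2-4\varepsilon/5)\log_3h-O(1).
\]
As $n=O(h)$, this is at least $(2-\varepsilon)\log_3n$ for large $h$. \qed
\end{proof}

\section{The converse}
\label{sec:converse}

Now suppose $\ind(H)\ge h^{1-\delta}$, and fix an independent set $I$ of size exactly $t$. We build a matching $M$ that covers every vertex other than $z^*$.
\begin{itemize}
\item For $v\notin I$, include the edges $v_0v_1,\ v_2v_3,\ \ldots,\ v_{2r}v_{2r+1}$.
\item For $v\in I$, include the edges $v_1v_2,\ v_3v_4,\ \ldots,\ v_{2r-1}v_{2r}$.
\item Include a stable matching of the complete bipartite graph between $T$ and $\{v_0:v\in I\}$.
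\item Include a stable matching of the complete bipartite graph between $Z$ and $\{v_{2r+1}:v\in I\}$.
\end{itemize}
These two stable matchings exist~\cite{GS62}. They are perfect, because each side has $t$ vertices.

\subsection{The unpopularity factor of $M$}

We apply Lemma~\ref{lem:cert} with $\mathcal T=\emptyset$ and $k=1+2/r$. Set $\alpha=1$ on $T\cup Z$. On the wires, set
\[
\begin{array}{lll}
v\notin I:\quad & \alpha(v_{2i})=-\alpha(v_{2i+1})=1-\dfrac{2i}{r} & \quad(0\le i\le r),\\[3mm]
v\in I: & \alpha(v_{2i-1})=-\alpha(v_{2i})=1-\dfrac{2i}{r+1} & \quad(1\le i\le r),
\end{array}
\]
and $\alpha(v_0)=\alpha(v_{2r+1})=-1$ for $v\in I$. Condition~(a) is immediate. Note that for $v\notin I$, both the port and the end have $\alpha=1$.

\begin{lemma}
\label{lem:feasible}
Conditions (b) and (c) of Lemma~\ref{lem:cert} hold.
\end{lemma}

\begin{proof}
First consider the edges $v_iv_{i+1}\notin M$. Here $v_i$ envies $v_{i+1}$, while $v_{i+1}$ prefers its partner to $v_i$. So these are $(+,-)$ edges. The sum $\alpha(v_i)+\alpha(v_{i+1})$ equals $-2/r$ for $v\notin I$ and $-2/(r+1)$ for $v\in I$. Thus~(c) holds for them.

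The vertices $v_1,\ldots,v_{2r}$ envy nobody except possibly the next vertex on their wire. Ports of vertices outside $I$ have their first choice. So in every other case of envy, the envious vertex either has $\alpha=1$, or it is the port or the end of some $v\in I$.

Apart from $v_1$, the port of $v\in I$ envies only vertices of $T$ and ports of neighbors of $v$. These neighbors lie outside $I$. The end of $v\in I$ envies only sinks. Hence every remaining edge along which there is envy has an endpoint with $\alpha=1$, and (c) follows.

For~(b), it remains to check that the port and the end of $v\in I$ lie on no blocking edge. Ports of vertices outside $I$ do not envy them. Their edges to $T$ and to $Z$, respectively, do not block $M$, because we chose stable matchings there. \qed
\end{proof}

Nobody envies $z^*$. Since $r\ge4$, the conditions also hold with $k=3/2$. So Lemma~\ref{lem:cert} gives the following.

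\begin{theorem}
\label{thm:complete}
If $\ind(H)\ge h^{1-\delta}$, then $u(G)\le1+2/r\le1+\varepsilon$ for the graph without $z^*$, and $u(G)\le3/2$ for the graph with $z^*$.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:ind}, \ref{thm:sound}, and~\ref{thm:complete}.

\medskip
\noindent{\em Remark.} Lemmas~\ref{lem:few}--\ref{lem:feasible} hold for every $r\ge1$. Take $r=h^c$ for a fixed integer $c$. Then $n=\Theta(h^{c+1})$, and the two bounds become $1+O(n^{-c/(c+1)})$ and $\Omega(\log h)=\Omega(\log n)$. So for even $n$ and any fixed $\gamma>0$, it is $\NP$-hard to distinguish $u(G)\le1+n^{\gamma-1}$ from $u(G)=\Omega(\log n)$.

\section{Popular matchings versus factor 2}
\label{sec:two}

We now prove Theorem~\ref{thm:two}. Let $\Phi$ be a 3-SAT formula with three literals in each clause.

\medskip
\noindent{\bf The gadgets.} Each variable gets a cycle $x_0,x_1,x_2,x_3$. Each clause gets two triangles $a_0,a_1,a_2$ and $b_0,b_1,b_2$, whose indices are read modulo~3. Let $X$, $A$, and $B$ be the sets of all $x$-, $a$-, and $b$-vertices. The total number of vertices is even. We write $v^+$ and $v^-$ for the successor and predecessor of $v$ on its cycle or triangle.

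Number the literals of each clause $0,1,2$. Let $\ell_i$ be the vertex $x_0$ of the variable of literal $i$ if this literal is positive, and the vertex $x_1$ of that variable if it is negative. The lists are:
\[
\begin{array}{rl}
a_i: & a_i^+>b_i>\ell_i>a_i^->\cdots\\
b_i: & b_i^+>b_i^->(\text{the rest of }B)>X>a_i>\cdots\\
x\in X: & x^+>B>x^->\cdots
\end{array}
\]
All vertices of $X$ use the same order on $B$. All vertices of $B$ use the same order on $X$, and the four vertices of each variable are consecutive in it. We call the edges $a_ib_i$ {\em rungs}.

The cycle of a variable has two perfect matchings. We read the variable as true if $x_0$ is matched to its predecessor, and as false if $x_1$ is. So literal $i$ of a clause is true exactly when $\ell_i$ is matched to its predecessor.

\subsection{From a matching to an assignment}

Let $u(M)<2$, so $M$ is perfect. Observation~\ref{obs:lower} gives two rules.
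\begin{itemize}
\item[(C)] Every alternating cycle of length 4 or 6 with a blocking edge has a $(-,-)$ edge.
\item[(P)] There is no $vw\in M$ with vertex-disjoint blocking edges $vv'$ and $ww'$.
\end{itemize}
For (P), use part~(1) of that observation if $v'w'\in M$, and part~(2) with $s=2$ otherwise.

If $v$ envies $v^-$, then $vv^-$ blocks $M$, since $v$ is the first choice of $v^-$. By~(P), every edge of $M$ therefore has an endpoint $v$ that ranks it at least as high as $vv^-$. So $M$ uses only edges of the cycles and triangles, rungs, edges $a_i\ell_i$, and edges between $X$ and $B$. Note also that any two vertices of $B$ that are matched outside $B$ form a blocking edge.

\begin{lemma}
\label{lem:rung}
$M$ contains at most one rung of each clause.
\end{lemma}

\begin{proof}
Otherwise $M$ contains $a_ib_i$ and $a_{i+1}b_{i+1}$ for some $i$. Then $b_ib_{i+1}$ blocks $M$ and $a_i$ envies $a_{i+1}$, contradicting~(C). \qed
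\end{proof}

\begin{lemma}
\label{lem:xb}
$M$ has no edge between $X$ and $B$.
\end{lemma}

\begin{proof}
Suppose $xb\in M$ with $x\in X$ and $b\in B$. Then $x$ envies $x^+$, and $bb^-$ blocks $M$. If $x^+$ is matched into $A$, then $xx^+$ also blocks $M$, contradicting~(P). If $x^+$ is matched to some $b'\in B$, then $bb'$ blocks $M$ and the cycle $(x,b,b',x^+)$ contradicts~(C). So $x^+$ is matched to its successor, which we call $y$. The vertex $y$ envies all of $B$.

This argument applies to every edge of $M$ between $X$ and $B$. Hence each variable has at most one vertex matched into $B$.

Suppose there is a second such edge $\tilde x\tilde b$. By symmetry we may assume that the variable of $x$ precedes that of $\tilde x$ in the order on $X$. Then $\tilde b$ envies $x$ and $y$, so $\tilde by$ blocks $M$. There are two cases.
\begin{enumerate}
\item[(1)] $\tilde x$ prefers $b$ to $\tilde b$. Then the cycle $(\tilde b,y,x^+,x,b,\tilde x)$ contradicts~(C).
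\item[(2)] $\tilde x$ prefers $\tilde b$ to $b$. Then so does $x$, and $x\tilde b$ blocks $M$. If $b^-\ne\tilde b$, then $x\tilde b$ and $bb^-$ contradict~(P). If $b^-=\tilde b$, then $b^+$ is also matched outside $B$, and $x\tilde b$ and $bb^+$ contradict~(P).
\end{enumerate}

So $xb$ is the only edge of $M$ between $X$ and $B$. Thus $b^-$ and $b^+$ are either matched to each other or both matched by rungs. Lemma~\ref{lem:rung} excludes the latter. But then the cycle $(b,b^-,b^+,y,x^+,x)$ contradicts~(C), since $bb^-$ blocks $M$, $y$ envies $b^+$, and $x$ envies $x^+$. \qed
\end{proof}

By these lemmas and parity, $M$ contains exactly one rung $a_ib_i$ of each clause. Here $a_i$ envies $a_{i+1}$, and $b_i$ envies all of $X$. If $a_{i+1}\ell_{i+1}\in M$, then $\ell_{i+1}b_i$ blocks $M$ and the cycle $(\ell_{i+1},b_i,a_i,a_{i+1})$ contradicts~(C). Hence $a_{i+1}a_{i+2}\in M$. It follows that the cycle of each variable is matched within itself, so $M$ defines a truth assignment.

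We claim that literal $i+2$ of the clause is true. If not, then $\ell=\ell_{i+2}$ is matched to $\ell^+$, and $\ell^+b_i$ blocks $M$. Since $a_i$ envies $a_{i+1}$ and $a_{i+2}$ envies $\ell$, the cycle $(\ell^+,b_i,a_i,a_{i+1},a_{i+2},\ell)$ contradicts~(C). Thus $u(G)<2$ implies that $\Phi$ is satisfiable.

\subsection{From an assignment to a popular matching}

Given a satisfying assignment, match the cycle of each variable accordingly. In each clause choose $i$ such that literal $i+2$ is true, and include the edges $a_ib_i$, $a_{i+1}a_{i+2}$, and $b_{i+1}b_{i+2}$.

We apply Lemma~\ref{lem:cert} with $k=1$, where $\mathcal T$ consists of the triangles in $A$. Set $\alpha=1$ on $b_i$ and $b_{i+2}$ in each clause, and on the vertices of $X$ that are matched to their predecessors. Set $\alpha=-1$ elsewhere. Condition~(a) holds.

An edge along which there is envy satisfies (b) and (c) if all its envious endpoints have $\alpha=1$. Among the vertices with $\alpha=-1$, all but $a_i$ and $a_{i+2}$ have their first choice. The vertex $a_i$ envies only $a_{i+1}$, and $a_{i+2}$ envies only $a_i$, $b_{i+2}$, and $\ell_{i+2}$. None of this envy is returned, so these edges do not block. Each of them lies in a triple or has an endpoint with $\alpha=1$, so (c) holds for them too. Hence the matching is popular, and Theorem~\ref{thm:two} is proved.

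\section{Truly popular matchings}
\label{sec:three}

In this section $G$ need not be complete. Give each vertex a loop as its last choice, to stand for being unmatched. A {\em fractional matching} is a nonnegative vector $p$ on edges and loops whose values at each vertex sum to~1. Let $\vote_v(e,f)$ be $1$, $0$, or $-1$ according to whether $v$ prefers $e$ to $f$, $e=f$, or $v$ prefers $f$ to $e$. Define
\[
\vote_v(e,p)=\sum_{f\ni v}p_f\,\vote_v(e,f),\qquad
\Delta(q,p)=\sum_v\sum_{e\ni v}q_e\,\vote_v(e,p).
\]
The form $\Delta$ is bilinear and antisymmetric. We call $p$ {\em popular} if $\Delta(q,p)\le0$ for all fractional matchings $q$. A matching is {\em truly popular} if its incidence vector is popular in this sense. By LP duality, $p$ is popular if and only if there is $\beta\in\mathbb R^V$ with $\sum_v\beta_v=0$ and
\begin{equation}
\label{eq:dual}
\sum_{v\in e}\bigl(\vote_v(e,p)-\beta_v\bigr)\le0\qquad\text{for every edge and loop }e.
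\end{equation}

A {\em stable half-matching} gives the non-loop edges values in $\{0,\frac12,1\}$, with total at most 1 at each vertex, so that every edge $e$ is {\em dominated} at some endpoint $v$. This means that the edges which $v$ ranks at least as high as $e$ have total value~1. Any unused value at a vertex is placed on its loop. We use Tan's theorem, which also holds in the presence of parallel edges.

\begin{theorem}[\cite{Tan91}; see also~\cite{BCF08,CF05}]
\label{thm:tan}
A stable half-matching whose edges of value $\frac12$ form vertex-disjoint odd cycles can be found in polynomial time. If the instance has a stable matching, then every stable half-matching of this form is integral.
\end{theorem}

\noindent{\bf Two half-matchings.} As in~\cite{FKPZ19}, let $G'$ have two parallel copies $(v^+w^-)$ and $(v^-w^+)$ of each edge $vw$ of $G$. The superscripts now denote signs at the endpoints. A vertex prefers all copies where its own sign is $+$ to all copies where its sign is $-$. Within each class it follows its list in $G$.

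Apply Theorem~\ref{thm:tan} to $G$ and to $G'$, obtaining $\pi$ and $\sigma'$. Let $\sigma$ be the fractional matching in $G$ obtained from $\sigma'$ by adding the values of the two copies of each edge.

\begin{lemma}
\label{lem:both}
Both $\pi$ and $\sigma$ are popular.
\end{lemma}

\begin{proof}
For $\pi$, take $\beta=0$. If $e=vw$ is dominated at $v$, then $\vote_v(e,\pi)=-(1-\pi_e)$ and $\vote_w(e,\pi)\le1-\pi_e$. So (\ref{eq:dual}) holds for edges, and it is trivial for loops.

For $\sigma$, let $\beta_v$ be the $\sigma'$-value of the copies with sign $+$ at $v$, minus that of the copies with sign $-$ at $v$. Then $\sum_v\beta_v=0$, and (\ref{eq:dual}) holds for loops. Let $e=vw$ be an edge.

Suppose a copy of $e$ is dominated at its $+$ endpoint, say $v$. Then $\beta_v=1$ and $\vote_v(e,\sigma)=-(1-\sigma_e)$. Since $\beta_w\ge-1$ and $\vote_w(e,\sigma)\le1-\sigma_e$, we get~(\ref{eq:dual}).

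Otherwise both copies are dominated at their $-$ endpoints. Then all the value at $v$ lies on copies with sign $+$, or on copies with sign $-$ of edges that $v$ ranks at least as high as $e$. Copies of edges other than $e$ therefore contribute at most 0 to $\vote_v(e,\sigma)-\beta_v$, and so
\[
\vote_v(e,\sigma)-\beta_v\ \le\ \sigma'(v^-w^+)-\sigma'(v^+w^-).
\]
Adding the corresponding inequality for $w$ gives~(\ref{eq:dual}). \qed
\end{proof}

Below, a {\em component} is a connected component of the graph on $V$ formed by the supports of $\pi$ and $\sigma$.

\begin{lemma}
\label{lem:integral}
If $G$ has a truly popular matching, then on each component at least one of $\pi,\sigma$ is integral.
\end{lemma}

\begin{proof}
Let $M$ be truly popular, and let $\beta$ satisfy (\ref{eq:dual}) for $p=M$. Every $q$ with $\Delta(q,M)=0$ uses only edges and loops for which (\ref{eq:dual}) is tight. This applies to $q=M$. By Lemma~\ref{lem:both} it also applies to $q=\pi$ and $q=\sigma$.

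Thus $\beta_v=-\beta_w$ for $vw\in M$, and $\beta_v=0$ for unmatched $v$. The loop constraints give $\beta_v\ge-1$, so $\beta\in[-1,1]^V$. On a tight edge $vw$ we have $\beta_v+\beta_w\in\{0,\pm2\}$, and hence $|\beta_v|=|\beta_w|$. Let $W=\{v:|\beta_v|=1\}$ and $U=V\setminus W$. No edge used by $M$, $\pi$, or $\sigma$ joins $U$ and $W$.

A blocking edge needs $\beta=1$ at both endpoints, so $M$ is stable on $G[U]$. The restriction of $\pi$ to $U$ is a stable half-matching of $G[U]$. It is therefore integral, by Theorem~\ref{thm:tan}.

Lift the edges of $M$ inside $W$ to $G'$ by giving each vertex $v$ the sign of $\beta_v$. We claim that this is a stable matching of $G'[W]$. If a copy $(v^+w^-)$ blocks it, then $\beta_w=-1$ and $w$ envies $v$ in $G$. By~(\ref{eq:dual}), $\beta_v=1$. But then $v$ envies $w$ in $G$ as well, which forces $\beta_w=1$, a contradiction. So $\sigma'$ is integral on $W$, again by Theorem~\ref{thm:tan}. Each component lies in $U$ or in $W$, and the lemma follows. \qed
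\end{proof}

\noindent{\bf The algorithm.} Return the matching $L$ that agrees with $\pi$ on the components where $\pi$ is integral, and with $\sigma$ on the others.

To bound $u(L)$, let $p=(\pi+\sigma)/2$, which is popular. For a component $C$, let $\Delta_C$ be the part of $\Delta$ contributed by the vertices of $C$. Replacing $\sigma$ by $\pi$ on $C$ cannot beat $\sigma$, so $\Delta_C(\pi,\sigma)\le0$. By symmetry $\Delta_C(\pi,\sigma)=0$. Summing over the components gives $\Delta(L,p)=0$. Hence every matching $N$ satisfies
\[
0\ \ge\ \Delta(N,p)-\Delta(L,p)\ =\ \sum_v\bigl(\vote_v(N_v,p)-\vote_v(L_v,p)\bigr),
\]
where $N_v$ and $L_v$ are the edges or loops that $v$ uses in $N$ and $L$.

The vector $p$ puts value at least $1/2$ on each $L_v$. So the term of $v$ is at least $1/2$ if $v$ prefers $N$, and it is at least $-3/2$ if $v$ prefers $L$. Therefore $\phi(N,L)\le3\,\phi(L,N)$, which proves Theorem~\ref{thm:three}.

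\end{document}
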